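\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[english]{babel}
\usepackage{theorem}

\theorembodyfont{\upshape}
\theoremheaderfont{\bfseries}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{property}[theorem]{Property}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\par\noindent\textbf{Proof\ }\ }{\hfill$\square$\par\medskip}
\numberwithin{equation}{section}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\z}{\mathbf{z}}

\title{A Short Derivation of the Waiting Times of Smart Customers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper deals with a cyclic polling system whose Poisson arrival rates change with the position of the server. Boon, van Wijk, Adan and Boxma found its waiting time distribution through a generalised distributional form of Little's law. We prove this law by showing that its two sides are the probability of the same event. We also evaluate it, for exhaustive and gated service, from one balance equation for the virtual waiting time. The evaluation needs no customer subtypes and no queue length distributions at service epochs, and it remains valid when some arrival rates are zero. The same balance equation yields the Pseudo-Conservation Law. Two examples illustrate the scope of the results.
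\end{abstract}

\section{Introduction}

In a polling system one server attends to several queues in turn. Customers are called \emph{smart} if the rate at which they join a queue depends on where the server is. The model goes back to Boxma \cite{boxma94}, and its waiting times were determined by Boon, van Wijk, Adan and Boxma \cite{smart}. Their main result, Theorem 4.3 in \cite{smart}, expresses the Laplace-Stieltjes Transform (LST) of the waiting time in the numbers of customers left behind at a departure, classified into \emph{subtypes} by the position of the server at their arrival. It generalises the distributional form of Little's law, for which we refer to Haji and Newell \cite{haji} and Keilson and Servi \cite{keilson}. Bertsimas and Mourtzinou \cite{bertsimas} treat non-stationary versions of that law.

The derivation in \cite{smart} has two parts. To prove the identity, the sojourn time is cut into a residual period, a number of complete periods and an elapsed visit. Two cases are distinguished, and a substitution is made in the joint transform of the pieces. Most of the work goes into evaluating the identity. This involves a branching process with $2N^2$ subtypes for $N$ queues, a division of every visit into $2N$ subperiods, and Eisenberg's relation \cite{eisenberg} between visit epochs and service epochs. An artificial queue is added to handle a vanishing arrival rate.

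The closest alternative that we know is due to Boon, van der Mei and Winands \cite{network}. They analyse a network with customer routing without the distributional law, and point out that their method carries over to smart customers. It requires the joint queue length distributions at visit epochs, service epochs and arbitrary epochs, again through Eisenberg's relation, together with joint distributions of past and residual times. Workloads under position-dependent input are studied by Boxma, Ivanovs, Kosi\'nski and Mandjes \cite{levy}, and by Boxma and Kella \cite{boxmakella}.

We shorten both parts of the derivation. For the identity, we mark customers in such a way that the marked ones arrive at a \emph{constant} rate, after which there is no need to cut up the sojourn time. This is an application of van Dantzig's method of collective marks (see Runnenburg \cite{runnenburg}). For the evaluation, we follow a single real-valued process, the virtual waiting time, through one cycle. Its balance equation is the classical one of Tak\'acs \cite{takacs}, known in martingale form from Kella and Whitt \cite{kellawhitt}. The point is that the boundary terms of this equation involve only the lengths of the periods in the cycle. For constant rates, such lengths were used as basic variables by Ferguson and Aminetzah \cite{ferguson}. No result from \cite{smart}, or from any other paper on polling, is used in our proofs.

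Section \ref{model} fixes the model. Section \ref{waiting} contains the proof of the main theorem and the formula for the waiting time LST, and Section \ref{cycle} computes the transform appearing in that formula. As a by-product, Section \ref{pcl} obtains the Pseudo-Conservation Law of \cite{smart}. We end with two examples.

\section{Model description and notation}\label{model}

The server visits $Q_1,\dots,Q_N$ cyclically, so its position $P$ runs through $V_1,S_1,\dots,V_N,S_N$. Here $V_j$ is the visit to $Q_j$, during which the server works without interruption, and $S_j$ is the subsequent switch-over. The same symbols denote the lengths of these periods, and $C$ is the length of a cycle. The switch-over time $S_j$ has LST $\sigma_j(\cdot)$, and the service time $B_j$ of a customer in $Q_j$ (a type $j$ customer) has LST $\beta_j(\cdot)$. These times are independent and have finite means, and the switch-over times are not all zero. Each queue is served first-come-first-served (FCFS), and the server does not know service times in advance.

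For every $j$ and $P$ we take an independent Poisson \emph{stream} of rate $\lambda_j^{(P)}$, whose points carry service times. A point becomes a type $j$ customer if the server is at $P$ when it occurs. As in \cite{smart}, we consider a stable system: started empty, it converges to a steady state with $\E[C]<\infty$. The mean number of type $i$ arrivals in a cycle is
\[
\overline{\lambda}_i\E[C]=\sum_P\lambda_i^{(P)}\E[P].
\]
The waiting time of an arbitrary type $i$ customer is $W_i$. Among the type $i$ customers whom he leaves behind, $D_i^{(P)}$ is the number that arrived while the server was at $P$.

An \emph{exhaustive} visit lasts until the queue is empty, and a \emph{gated} visit serves the customers found at its beginning. For the main theorem we only need the following feature of the service disciplines.

\begin{property}[No anticipation at $Q_i$]\label{na}
Deleting all type $i$ customers who arrive after a given type $i$ customer changes neither his departure epoch nor the movements of the server up to that epoch.
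\end{property}

This holds for all disciplines named in Section 4 of \cite{smart}: exhaustive, gated, globally gated and multi-stage gated. Indeed, an exhaustive visit to $Q_i$ cannot end while the given customer is present. Under the gated variants, the visit in which a customer is served is fixed by his arrival epoch and the moments at which gates are set. Finally, the server ignores $Q_i$ during all other periods.

A sentence in \cite{smart} extends the theorem to all FCFS disciplines of branching type. Property \ref{na} is implicit there, in Equation (4.4), and Example 2 below shows that the extension is false without it.

\section{Waiting time distribution}\label{waiting}

\subsection{The generalised distributional form of Little's law}

The following is Theorem 4.3 of \cite{smart}, multiplied by $\beta_i(\omega)$. As in that paper, the rates by which we divide have to be positive.

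\begin{theorem}\label{main}
Let Property \ref{na} hold at $Q_i$, and let $\lambda_{\min}=\min_P\lambda_i^{(P)}>0$. Then
\begin{equation}\label{little}
\beta_i(\omega)\,\E\big[\ee^{-\omega W_i}\big]
=\E\Bigg[\prod_P\bigg(1-\frac{\omega}{\lambda_i^{(P)}}\bigg)^{D_i^{(P)}}\Bigg]
\end{equation}
whenever $\operatorname{Re}\omega\geq0$ and the right-hand expectation exists, in particular for $|\omega-\lambda_{\min}|\leq\lambda_{\min}$.
\end{theorem}

\begin{proof}
Tag a type $i$ customer, and condition on his sojourn time $T$ and on the movements of the server during it. By Property \ref{na}, this leaves the distribution of the type $i$ streams after his arrival unchanged.

Take $0\leq\omega\leq\lambda_{\min}$, and independently mark each type $i$ customer arriving during $P$ with probability $\omega/\lambda_i^{(P)}$. Wherever the server is, marked customers arrive in a Poisson process of rate $\omega$. By FCFS, the tagged customer leaves no marked customer behind if and only if none arrives during his sojourn. The conditional probability of this event is therefore both the conditional mean of the product in \eqref{little} and $\ee^{-\omega T}$.

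Both expressions are entire in $\omega$, because the number left behind is conditionally Poisson, so they agree for all $\omega$. Now take expectations, and use that $T$ is the sum of the independent variables $W_i$ and $B_i$.
\end{proof}

\subsection{A balance equation}

The main theorem has now been proved, and we turn to its evaluation. We use the compensation formula for a Poisson stream of rate $\lambda$ with independent marks $B_u$ distributed as $B$ (see \cite{bremaud}, Chapter VIII): if $h\geq0$ is a predictable process and $g\geq0$ is a measurable function, then
\begin{equation}\label{comp}
\E\Big[\sum_{\text{points }u}h(u)g(B_u)\Big]=\lambda\,\E[g(B)]\,\E\Big[\int h(u)\,\dd u\Big].
\end{equation}

\begin{lemma}\label{balance}
Let $(s,t]$ be a period in which the server is at $P$, and let $J$ be a set of customer types. Suppose that on $[s,t]$ the right-continuous process $U\geq0$ decreases at constant speed $c$, and jumps by the service time of each arriving customer with type in $J$. Suppose also that $U$ is adapted, and $s,t$ are stopping times, for a filtration in which the streams of these types have independent futures. For $\omega>0$, put $H=\E\big[\int_s^t\ee^{-\omega U(u)}\dd u\big]$. Then
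\begin{align}
\E\Big[\sum_{\text{type $j$ arrivals }u\in(s,t]}\ee^{-\omega U(u-)}\Big]&=\lambda_j^{(P)}H,\qquad j\in J,\label{seen}\\
\E\big[\ee^{-\omega U(t)}\big]-\E\big[\ee^{-\omega U(s)}\big]&=\Big(c\,\omega-\sum_{j\in J}\lambda_j^{(P)}\big(1-\beta_j(\omega)\big)\Big)H.\label{bal}
\end{align}
\end{lemma}

\begin{proof}
Adding the changes between jumps and at jumps gives
\[
\ee^{-\omega U(t)}-\ee^{-\omega U(s)}
=c\,\omega\int_s^t\ee^{-\omega U(u)}\dd u-\sum_{u}\ee^{-\omega U(u-)}\big(1-\ee^{-\omega B_u}\big),
\]
where the sum is over the arrivals in $(s,t]$ with type in $J$. Apply \eqref{comp} to $h(u)=\mathbf{1}_{[s<u\leq t]}\ee^{-\omega U(u-)}$, with $g(b)=1$ for \eqref{seen} and $g(b)=1-\ee^{-\omega b}$ for \eqref{bal}. All terms are finite, since $H\leq\E[P]$.
\end{proof}

\subsection{Waiting times}\label{explicit}

In this subsection and in Section \ref{cycle}, each queue receives exhaustive or gated service, which is the setting in which \cite{smart} evaluates \eqref{little}. Arrival rates may now be zero. Fix $i$ with $\overline{\lambda}_i>0$, and number the periods consecutively, with period 1 starting at time 0:
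\begin{itemize}
\item if $Q_i$ is gated, period 1 is $V_i$, and we put $n=2N$;
\item if $Q_i$ is exhaustive, period 1 is $S_i$, and we put $n=2N-1$.
\end{itemize}
In both cases period $n+1$ is a visit to $Q_i$, and it serves exactly the type $i$ customers who arrive in periods $1,\dots,2N$. Write $P_m$ for the length of period $m$ and $\lambda_j^{(m)}$ for its arrival rates, and let
\[
\Phi(x_1,\dots,x_n)=\E\big[\ee^{-x_1P_1-\dots-x_nP_n}\big].
\]
With $a_k=\lambda_i^{(k)}(1-\beta_i(\omega))$, define
\[
G_k=\Phi(a_1,\dots,a_k,\omega,\dots,\omega),\qquad k=0,\dots,n,
\]
and, if $Q_i$ is exhaustive, $G_{2N}=1$.

\begin{theorem}\label{lst}
For $\omega>0$, the waiting time LST of a type $i$ customer equals
\begin{equation}\label{formula}
\E\big[\ee^{-\omega W_i}\big]=\frac{1}{\overline{\lambda}_i\E[C]}\sum_{k=1}^{2N}\lambda_i^{(k)}\,\frac{G_k-G_{k-1}}{\omega-a_k},
\end{equation}
where the right-hand side is extended by continuity at zeros of the denominators.
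\end{theorem}

\begin{proof}
Let $A(t)$ be the work arriving at $Q_i$ in $(0,t]$. For $t$ in periods $1,\dots,2N$, put
\[
U(t)=P_1+\dots+P_n+A(t)-t.
\]
A type $i$ customer arriving at $t$ waits until period $n+1$ starts, and then for the work that arrived in $(0,t)$. His waiting time is thus $U(t-)$.

No type $i$ customer arriving after time 0 is served in periods $1,\dots,n$, and the lengths of these periods are independent of the type $i$ streams after time 0. We may therefore regard $P_1,\dots,P_n$ as known at time 0, and Lemma \ref{balance} applies with $J=\{i\}$ and $c=1$.

At the end of period $k\leq n$, the value of $U$ is $P_{k+1}+\dots+P_n$ plus the work that has arrived so far. Given the period lengths, this work has LST $\ee^{-a_1P_1-\dots-a_kP_k}$. Hence $\E[\ee^{-\omega U}]=G_k$ at that moment. The same is true at time 0 with $k=0$, and for $k=2N$ under exhaustive service, since $U=0$ when the visit ends.

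So \eqref{bal} reads $G_k-G_{k-1}=(\omega-a_k)H$ in period $k$. By \eqref{seen}, the $k$th summand in \eqref{formula} is the mean sum of $\ee^{-\omega\cdot\text{(waiting time)}}$ over the type $i$ arrivals in that period. Summing over the cycle and dividing by the mean number of arrivals gives \eqref{formula}. Finally, $\omega-a_k$ vanishes at 0 and is either strictly convex or equal to $\omega$, so each denominator has at most one positive zero.
\end{proof}

\begin{remark}
The constant $\overline{\lambda}_i\E[C]$ follows by letting $\omega\downarrow0$ in \eqref{formula}. If the arrival rate at $Q_i$ is a constant $\lambda_i$, the sum telescopes to the familiar expression
\[
\E\big[\ee^{-\omega W_i}\big]=\frac{G_{2N}-G_0}{\E[C]\big(\omega-\lambda_i(1-\beta_i(\omega))\big)}.
\]
\end{remark}

\section{Cycle time, intervisit time and visit times}\label{cycle}

It remains to find $\Phi$. We use the usual branching recursion, run backwards in time (cf.\ Resing \cite{resing}, Konheim et al.\ \cite{konheim}, and Section 5 of \cite{smart}), with a separate argument for each period. Let $\theta_j(\cdot)$ be $\beta_j(\cdot)$ if $Q_j$ is gated. If $Q_j$ is exhaustive, let it be the busy period LST of an $M/G/1$ queue with arrival rate $\lambda_j^{(V_j)}$ and service time $B_j$.

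Given $x_1,\dots,x_n\geq0$, put $x_m=0$ for $m\leq0$. Start with the $N$-dimensional vector $\z=(1,\dots,1)$, and carry out the following steps for $m=n,n-1,n-2,\dots$:
\begin{enumerate}
\item Put $y_m=x_m+\sum_{l=1}^N\lambda_l^{(m)}(1-z_l)$, omitting $l=j$ if period $m$ is an exhaustive visit to $Q_j$.
\item If period $m$ is $S_j$, put $c_m=\sigma_j(y_m)$. If it is $V_j$, put $c_m=1$ and replace $z_j$ by $\theta_j(y_m)$.
\end{enumerate}

\begin{theorem}\label{product}
The joint LST of the period lengths is $\Phi(x_1,\dots,x_n)=\prod_{m\leq n}c_m$.
\end{theorem}

\begin{proof}
Let $\z^{(m)}$ be the vector obtained after treating period $m$, with $\z^{(n+1)}=(1,\dots,1)$. Let $L_l^{(m)}$ be the length of $Q_l$ when period $m$ starts, and put $M_m=\prod_l\big(z_l^{(m)}\big)^{L_l^{(m)}}$. We claim that
\begin{equation}\label{step}
\E\big[\ee^{-x_mP_m}M_{m+1}\,\big|\,\text{history up to the start of period }m\big]=c_mM_m.
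\end{equation}
A switch-over of length $S_j$ adds independent Poisson numbers of customers to the queues, and so contributes the factor $\E[\ee^{-y_mS_j}]=c_m$. In a visit $V_j$, every type $j$ customer initially present independently occupies the server for a time $\Theta$ with LST $\theta_j(\cdot)$; the order of service is irrelevant here. Given $\Theta$, he is replaced by independent Poisson numbers of customers of the types included in $y_m$. He thus contributes $\E[\ee^{-y_m\Theta}]=z_j^{(m)}$, while customers in the other queues stay where they are. This proves \eqref{step}.

Start the system empty at the beginning of period $m_0=1-2Nr$. Then $M_{m_0}=M_{n+1}=1$, and repeated use of \eqref{step} shows that $(P_1,\dots,P_n)$ has joint LST $\prod_{m=m_0}^nc_m$. Letting $r\to\infty$ gives the steady state.
\end{proof}

In particular, $\Phi(\omega,\dots,\omega)$ is the LST of the cycle time if $Q_i$ is gated, and of the intervisit time if $Q_i$ is exhaustive. Theorems \ref{lst} and \ref{product} express the waiting time LST, and hence both sides of \eqref{little}, in the parameters of the model.

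\section{Pseudo-Conservation Law}\label{pcl}

Theorem 7.1 of \cite{smart} is proved there with ancestral lines in an auxiliary last-come-first-served queue, following Boxma and Groenendijk \cite{groenendijk}. It also follows from Lemma \ref{balance}, applied to the total workload. The idea of obtaining work decompositions from such a balance is not ours; see Boxma and Kella \cite{boxmakella}.

Assume that service and switch-over times have finite second moments. Assume also that the total arrival rate $\Lambda^{(V)}$, and the distribution of the service time $B^{(V)}$ of an arbitrary arrival, are the same in all visits. This covers both cases considered in \cite{smart}. Put $\rho^{(V)}=\Lambda^{(V)}\E[B^{(V)}]$, $\overline{\rho}_i=\overline{\lambda}_i\E[B_i]$, $\overline{\rho}=\sum_i\overline{\rho}_i$ and $S=\sum_jS_j$, and let
\[
p_{ij}=\lambda_i^{(S_j)}\E[S_j]\E[B_i]/K,
\]
where $K$ makes these numbers sum to one. We exclude the case $K=0$, in which an empty system never receives work, and we omit terms of weight zero. The residual of a time $X$ is denoted by $R_X$; its LST is $(1-\E[\ee^{-\omega X}])/(\omega\E[X])$.

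Let $Y$, $Y^{(V)}$ and $Y^{(S_j)}$ be the total workload at an arbitrary moment, during a visit, and during $S_j$, respectively. Since $S_j$ is independent of the work present at its beginning,
\[
\E[Y^{(S_j)}]=\sum_{i=1}^N\Big(\E[Z_{ii}]+\E[B_i]\sum_P\lambda_i^{(P)}\E[P]+\E[B_i]\lambda_i^{(S_j)}\E[R_{S_j}]\Big).
\]
Here $Z_{ii}$ is the work left in $Q_i$ by a visit, and $P$ runs over the periods strictly between $S_j$ and the last preceding $V_i$.

\begin{theorem}
Under these assumptions,
\begin{align*}
\sum_i\overline{\rho}_i\E[W_i]={}&(1-\overline{\rho})\sum_j\frac{\E[S_j]}{\E[S]}\E[Y^{(S_j)}]-\sum_i\overline{\rho}_i\E[R_{B_i}]\\
&+\overline{\rho}\sum_{i,j}p_{ij}\Big(\E[Y^{(S_j)}]+\E[R_{B_i}]+\frac{\rho^{(V)}}{1-\rho^{(V)}}\E[R_{B^{(V)}}]\Big).
\end{align*}
\end{theorem}

\begin{proof}
Apply \eqref{bal} to the total workload, with $c=1$ in visits and $c=0$ in switch-overs, and sum over a cycle. The left-hand sides cancel by stationarity. The visits have total mean length $\overline{\rho}\,\E[C]$, so division by $\omega$ gives
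\[
\overline{\rho}\,\E[C]\Big(1-\rho^{(V)}\E\big[\ee^{-\omega R_{B^{(V)}}}\big]\Big)\E\big[\ee^{-\omega Y^{(V)}}\big]
=K\sum_{i,j}p_{ij}\E\big[\ee^{-\omega R_{B_i}}\big]\E\big[\ee^{-\omega Y^{(S_j)}}\big].
\]
Letting $\omega\downarrow0$ shows that $K=\overline{\rho}\,\E[C](1-\rho^{(V)})$. Solving for the LST of $Y^{(V)}$ and differentiating at 0 then identifies $\E[Y^{(V)}]$ with the double sum in the theorem. The result follows from
\[
\overline{\rho}\,\E[Y^{(V)}]+(1-\overline{\rho})\sum_j\frac{\E[S_j]}{\E[S]}\E[Y^{(S_j)}]
=\E[Y]=\sum_i\overline{\rho}_i\big(\E[W_i]+\E[R_{B_i}]\big),
\]
where the last expression counts the waiting work, by Little's law, and the work in service.
\end{proof}

This is the law as stated in \cite{smart}, where $p_i$ stands for $\sum_jp_{ij}$.

\section{Numerical examples}

\subsection{Example 1: a vanishing arrival rate}

We revisit the example for which \cite{smart} introduces an artificial queue. There are two exhaustive queues, and all service and switch-over times are exponential with mean 1. We have $\lambda_1^{(V_2)}=0$, and every other rate is $\frac12$. Busy periods have mean 2, so $\E[V_1]=2$ and $\overline{\lambda}_1\E[C]=2$.

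For $i=1$ the periods are $S_1,V_2,S_2,V_1$, and $(a_1,\dots,a_4)=(a,0,a,a)$ with $a=\omega/(2+2\omega)$. Since $G_2=\sigma_1(a)\sigma_2(\omega)$, Theorem \ref{lst} gives
\[
\E\big[\ee^{-\omega W_1}\big]=\frac14\left(\frac{\Phi(a,\omega,\omega)-\Phi(\omega,\omega,\omega)}{\omega-a}+\frac{1-(1+a)^{-1}(1+\omega)^{-1}}{\omega-a}\right).
\]
From $\E[V_2\mid S_1]=S_1+3$ we get $\E[S_1(V_2+S_2)]=6$. As $\omega\downarrow0$, the first fraction in the brackets is therefore
\[
\E[S_1]-\tfrac12(\omega+a)\E[S_1^2]-6\omega+o(\omega)=1-\tfrac{15}{2}\omega+o(\omega),
\]
and the second is $3-\frac{15}{2}\omega+o(\omega)$. Hence $\E[W_1]=3.75$, in agreement with Table 2 of \cite{smart}.

\subsection{Example 2: a branching-type discipline with anticipation}

Take $N=1$, a constant arrival rate $\lambda$, $S_1=1$ and $B_1=0$. (Zero service times are also admitted in \cite{smart}.) A server who finds $k$ customers draws a binomial number with parameters $k$ and $\frac12$, and serves that many, one by one from the head of the queue. This is binomial-gated service \cite{binomial} in FCFS order. It is of branching type: the queue length changes as if each customer were independently replaced by a population with generating function $(1+z)/2$. Property \ref{na} fails, because later arrivals increase $k$.

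In steady state the number of customers left after a visit is Poisson with mean $\lambda$. A customer arriving $u$ time units later finds a Poisson number with mean $\lambda(1+u)$, and $u$ is uniform on $(0,1)$. By up- and downcrossings, departing customers leave the same distribution behind as arriving customers find. The right-hand side of \eqref{little} thus equals $\int_0^1\ee^{-\omega(1+u)}\dd u$, and \eqref{little} would imply $W_1\geq1$ almost surely. But a customer who finds the queue empty is served at the next visit with probability at least $\frac12$, and then waits less than 1. So Property \ref{na} cannot be replaced by the branching property in Theorem \ref{main}.

\end{document}
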